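\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\G{\Gamma}
\def\D{\Delta}
\def\ka{\varkappa}
\def\z{\zeta}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\Op{\mathcal H}
\def\pL{\mathcal L}
\def\Q{\mathcal Q}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\h{\mathfrak h}
\def\q{\mathfrak q}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\Dir{\mathrm{Dir}}
\def\Neu{\mathrm{Neu}}
\def\per{\mathrm{per}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
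\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Exact range of the initial length scale estimate]{Quantum Hamiltonians with weak random abstract perturbation: the exact range of the initial length scale estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random Hamiltonian, weak disorder, quantum waveguide, Lifshitz tail, Anderson localization}

\begin{abstract}
We consider Hamiltonians in a layer, or in the whole space, with an abstract random perturbation of strength $\e$ whose first order effect on the ground state energy $\La_0$ vanishes. Borisov, Golovina and Veseli\'c proved an initial length scale estimate in a window of width $\e^{17/8}$ above $\La_0$. We show that such an estimate holds up to the energy $\La_0+E_*\e^2$, with an explicit constant $E_*$, and fails beyond it. The error term and the exponent in the probability have the optimal order, and the distribution of the bounded random variables is arbitrary. We also obtain the optimal range of the underlying deterministic eigenvalue bound, two-sided bounds for the integrated density of states and, for analytic perturbations and bounded densities, localization in the entire window.
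\end{abstract}

\maketitle

\section{Introduction}

At the bottom of the spectrum of a weakly disordered Hamiltonian there is a range of energies which are produced only by rare configurations of the medium. In this range a large box typically has no spectrum and its Green function decays. This statement is the initial length scale estimate, the starting point of multiscale proofs of localization. The purpose of this paper is to find where the range ends for the abstract model of Borisov, Golovina and Veseli\'c \cite{BGV}.

We first describe a special case. Let $\pL_1,\pL_2\colon H^2((0,1)^n)\to L_2((0,1)^n)$ be bounded and symmetric, and let $\om_k$, $k\in\ZZ^n$, be i.i.d.\ in $[-1,1]$ with mean $m$ and variance $\sigma^2$. Perturb $-\D$ in $\RR^n$ by placing the operator $\e\om_k\pL_1+\e^2\om_k^2\pL_2$ in the $k$-th unit cube. Suppose that $f:=\pL_1\mathbf 1$ has integral zero, let $\hat f(\theta)=\int e^{-i\theta\cdot x}f\,dx$, and put
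\begin{equation}\label{whole}
E_*=\EE(\om_0^2)\int\pL_2\mathbf 1\,dx-\frac{\sigma^2}{(2\pi)^n}\int_{\RR^n}\frac{|\hat f(\theta)|^2}{|\theta|^2}\,d\theta
-m^2\bigg(\sum_{\theta\in2\pi\ZZ^n\setminus0}\frac{|\hat f(\theta)|^2}{|\theta|^2}+\Big|\IM\int xf\,dx\Big|^2\bigg).
\end{equation}
We prove that a Dirichlet cube of side $N$ has an eigenvalue below $\e^2(E_*-\tau)$ with probability at most
\[
CN^n\exp\big(-c\,\e^{-n}\tau^{\max\{2-n/2,\,0\}}\big).
\]
This holds for $C\e\le\tau\le1$ if $n\ge2$, and for $C\e^{2/3}\le\tau\le1$ if $n=1$. Neither the constant $E_*$, nor the order of the smallest admissible $\tau$, nor the order of the exponent can be improved.

\subsection*{History and earlier results}
\subsubsection*{Random waveguides and abstract perturbations}
The model grew out of the study of randomly wiggled waveguides in \cite{BV}. Under a positivity assumption, (A2) below, it is shown in \cite{BGV} that the lowest Neumann eigenvalue of a box of side $N$ exceeds $\La_0$ by at least $c\e^2N^{-n}\sum\om_k^2$, provided $\e<cN^{-4}$. This gives an initial length scale estimate in a window of width $\e^{17/8}$, on scales tied to $\e$. The authors point out that $\e^2$ is the expected width, and that their method gives no information on the integrated density of states. Singular perturbations are treated in \cite{BKS} and perturbations which lower the spectrum in \cite{B17}. The sequel \cite{BTV} proves localization in a part of the spectrum lying below $\La_0$. In the quadratic case its eigenvalue bound still needs $\e<cN^{-4}$. For random Robin conditions, a monotone model, see \cite{ACNT}.

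\subsubsection*{Weak disorder}
For alloy type potentials with non-zero mean, Klopp \cite{K02} reached the first order threshold by combining Floquet theory with large deviations. Section~\ref{s:prob} uses the same combination. For the Anderson model on $\ZZ^3$, Elgart \cite{E09} reached the second order threshold by diagrammatic methods, with an error term finer than ours. Cao and Elgart \cite{CE} extended his method to sign-indefinite potentials on $\ZZ^3$ with even densities, including a dipole potential. These papers concern multiplication operators which are linear in the random variables. The exponent $2-n/2$ is the one predicted for white noise by Halperin and Lax \cite{HL}.

\subsubsection*{Non-monotone random Hamiltonians}
The idea of comparing a non-monotone operator cell by cell with a monotone one, used in Section~\ref{s:det}, is due to Klopp and Nakamura \cite{KN}. Section~\ref{s:loc} adapts Bourgain's derivation of Wegner estimates from Cartan's lemma \cite{Bo}, developed further by Kr\"uger \cite{Kr}, within a multiscale scheme as in \cite{DK}. The passage from one energy to an interval follows an idea of \cite{ETV}, and the proof of exponential decay one of \cite{BK}.

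\subsection*{Innovations}
\begin{itemize}
\item The deterministic bound of \cite{BGV} is extended from $\e\lesssim N^{-4}$ to its optimal range $\e\lesssim N^{-1}$.
\item The initial length scale estimate is proved up to its exact threshold, without (A2), together with converse bounds.
\item The Neumann boxes used in \cite{BGV} have a threshold of their own, which can be strictly smaller. We compute it as well.
\item The logarithm of the integrated density of states is determined up to constant factors throughout the window, uniformly in $\e$.
\item Under additional regularity, localization is proved in the whole window, including the part inside the unperturbed spectrum.
\end{itemize}

\section{Formulation of problem and main results}

Let $\Pi=\RR^n\times(0,d)$, $n\ge1$, with points $x=(x',x_{n+1})$. Let $\G\subset\RR^n$ be a lattice with basis $e_1,\dots,e_n$. After a dilation, the cell $\square'$ spanned by this basis has volume one. We put $\square=\square'\times(0,d)$ and $\square_k=\square+(k,0)$. Each component of $\partial\Pi$ carries a Dirichlet or a Neumann condition, and $V_0=V_0(x_{n+1})$ is real and bounded. Let $\La_0$ be the lowest eigenvalue of $-d^2/dx_{n+1}^2+V_0$ on $(0,d)$ and $\psi_0$ its real normalized eigenfunction, also regarded as a function on $\Pi$. The single site perturbation is
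\[
\pL(t)=t\pL_1+t^2\pL_2+t^3\pL_3(t),\qquad|t|\le t_0 .
\]
The operators $\pL_i\colon H^2(\square)\to L_2(\square)$ are bounded, and symmetric on functions satisfying the boundary condition on $\partial\Pi$. The family $\pL_3(t)$ is uniformly bounded and measurable. The Hamiltonian is
\[
\Op^\e(\om)=-\D+V_0+\sum_{k\in\G}\pL^{(k)}(\e\om_k),
\]
where $\pL^{(k)}$ is the copy of $\pL$ acting in $\square_k$. The $\om_k$ are independent, with an arbitrary common law $\mu$ on $[-1,1]$ of mean $m$ and variance $\sigma^2$. Throughout we assume
\[
(\pL_1\psi_0,\psi_0)_{L_2(\square)}=0.\tag{A1}
\]

For $D\subset\Pi$ let $\Q(D)$ consist of the functions in $H^1(D)$ vanishing on the Dirichlet part of $\partial\Pi$. Set
\begin{gather*}
\h_D[u]=\int_D\big(|\nabla u|^2+(V_0-\La_0)|u|^2\big)dx,\qquad F(u)=(u,\pL_1\psi_0)_{L_2(\square)},\\
a=(\pL_2\psi_0,\psi_0)_{L_2(\square)},\qquad b=\big(F(x_j\psi_0)\big)_{j=1}^n\in\CC^n .
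\end{gather*}
Let $g_\square$ be the supremum of $2\RE F(u)-\h_\square[u]$ over $\Q(\square)$, and $g_\per$ its supremum over laterally periodic $u\in\Q(\square)$. Let $g$ be the supremum of $2\RE F(u)-\h_\Pi[u]$ over $\Q(\Pi)$. The second assumption of \cite{BGV}, which we use only where it is mentioned, reads
\[
c_0:=a-g_\square>0.\tag{A2}
\]
Our two thresholds are
\begin{equation}\label{thr}
E_*=a\,\EE(\om_0^2)-\sigma^2g-m^2\big(g_\per+|\IM b|^2\big),\qquad E_\Neu=E_*-m^2|\RE b|^2 .
\end{equation}
For $q\in\CC^n$ and periodic $w$ we have
\begin{equation}\label{affine}
\h_\square[(q\cdot x')\psi_0+w]=|q|^2+\h_\square[w],\qquad F((q\cdot x')\psi_0+w)=q\cdot b+F(w).
\end{equation}
Hence $g_\per+|b|^2\le g_\square$. As also $g\le g_\square$, we get $E_*\ge E_\Neu\ge c_0\EE(\om_0^2)$.

Let $\Pi_N=(N\square')\times(0,d)$ and let $\G_N$ index its $N^n$ cells. We write $\Op_N^\#$ for the restriction of $\Op^\e(\om)$ to $\Pi_N$ with lateral condition $\#\in\{\Neu,\per,\Dir\}$, and
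\[
X_N^\#=\e^{-2}\big(\min\spec\Op_N^\#-\La_0\big),\qquad X_N^\Neu\le X_N^\per\le X_N^\Dir .
\]
Positive constants $c,C$ depend only on the geometry, $V_0$ and $\pL$. Any further dependence is shown by a subscript. We always assume that $0<\e\le\e_0$ with a small constant $\e_0$, and we put
\[
\alpha=\max\Big\{2-\frac n2,0\Big\},\qquad \ka=\e^\nu,\qquad \nu=\begin{cases}2/3,&n=1,\\1,&n\ge2.\end{cases}
\]

The first result is deterministic.

\begin{theorem}\label{t:det}
Assume (A2). For all $N\ge1$ and all $\om$,
\[
X_N^\Neu\ge\frac{c_0}{(1+C\e N)^2}\,\frac1{N^n}\sum_{k\in\G_N}\om_k^2 .
\]
For each $N\ge2$ there is $\om$ with $N^{-n}\sum\om_k^2\ge\frac12$ and $X_N^\Neu\le C(1+\e N)^{-2}$.
\end{theorem}

Thus the bound of \cite{BGV} holds with a uniform constant exactly when $\e N$ stays bounded. The next theorem is our main result.

\begin{theorem}\label{t:main}
There is a constant $C_1$ such that the following holds for $C_1\ka\le\tau\le1$.
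\begin{enumerate}
\item[(a)] For all $N\ge1$,
\[
\PP\big(X_N^\Dir\le E_*-\tau\big)\le C(1+\e\sqrt\tau N)^n\exp(-c\,\e^{-n}\tau^\alpha).
\]
\item[(b)] If $\e\sqrt\tau N\ge C$, then
\[
\PP\big(X_N^\Dir>E_*+\tau\big)\le\exp\big(-c\tau(\e\sqrt\tau N)^n\big).
\]
\item[(c)] Let $a\ne g$, as is the case under (A2), and let $\supp\mu$ contain at least three points. If $\tau\le c_\mu$ and $\e\sqrt\tau N\ge C$, then
\[
\PP\big(X_N^\Dir\le E_*-\tau\big)\ge c\tau^2\exp(-C_\mu\e^{-n}\tau^\alpha).
\]
\end{enumerate}
\end{theorem}

In particular, $X_N^\Dir\to E_*$ in probability if $\e\to0$, $\e N\to\infty$ and $\e^n\log N\to0$. For Neumann boxes the limit is $E_\Neu$.

\begin{theorem}\label{t:neu}
(a) For $0<\tau\le1$, $\e\le c_\tau$ and $N\ge1/\e$,
\[
\PP\big(X_N^\Neu\le E_\Neu-\tau\big)\le CN^n\exp(-c\,\e^{-n}\tau^{n+2}),\qquad
\PP\big(X_N^\Neu\ge E_\Neu+\tau\big)\le C_\tau\e^n .
\]
(b) Assume (A2) and $\mu\neq\delta_0$. For $0<E\le c_\mu$ and $N\ge(\e^2E)^{-1/2}$,
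\[
\PP\big(X_N^\Neu\le E\big)\le N^n\exp\big(-c_\mu(\e^2E)^{-n/2}\big).
\]
\end{theorem}

The choice $\e^2E=N^{-1/2}$ in (b) is the event studied in \cite{BGV}. The exponent $N^{n/\gamma}$, $\gamma\ge17$, obtained there becomes $N^{n/4}$, and the restriction $\e\le cN^{-4/\gamma}$ disappears.

\begin{theorem}[Initial length scale estimate]\label{t:green}
Outside the event estimated in Theorem~\ref{t:main}(a), we have
\[
\big\|\chi_{B_1}(\Op_N^\Dir-\la)^{-1}\chi_{B_2}\big\|\le\frac C{\e^2\tau}\exp\big(-c\,\e\sqrt\tau\dist(B_1,B_2)\big)
\]
for all $\la\le\La_0+\e^2(E_*-2\tau)$ and all unions of cells $B_1,B_2\subset\Pi_N$. The same holds for $\Op_N^\Neu$ and $E_\Neu$ outside the first event in Theorem~\ref{t:neu}(a).
\end{theorem}

Let $\cN(\la)$ be the integrated density of states, that is, the limit of $N^{-n}$ times the expected number of eigenvalues of $\Op_N^\Dir$ in $(-\infty,\la]$. By superadditivity the limit is also the supremum. Put $\tilde\ka=\e$ for $n\ge2$ and $\tilde\ka=(\e|\log\e|)^{2/3}$ for $n=1$.

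\begin{corollary}\label{c:ids}
Assume (A2), $\mu(\{0\})>0$, and that $\supp\mu$ has at least three points. For $\e\le c_\mu$ and $0<E\le E_*-C\tilde\ka$,
\[
c_\mu\frac{(E_*-E)^\alpha}{\e^nE^{n/2}}\le-\log\cN(\La_0+\e^2E)\le C_\mu\frac{(E_*-E)^\alpha}{\e^nE^{n/2}} .
\]
\end{corollary}

\begin{theorem}\label{t:loc}
Let $\pL(t)$ be analytic at $t=0$, let $\mu$ have a bounded density, and let $\e\le c_\mu$. Put $J=\big(-\infty,\La_0+\e^2(E_*-C\tilde\ka)\big)$. Almost surely, the spectral subspace of $\Op^\e(\om)$ for $J$ has an orthonormal basis of exponentially decaying eigenfunctions. Moreover, with some $s=s(n)>0$,
\begin{equation}\label{dl}
\EE\sup_\varphi\big\|\chi_{\square_k}\varphi(\Op^\e)\chi_{\square_l}\big\|\le C_{\e,\mu}\exp(-|k-l|^s),
\end{equation}
where $\varphi$ runs over the Borel functions with $|\varphi|\le\chi_J$.
\end{theorem}

Here and below $|k|$ is the maximum norm of $k\in\G$ in the basis $e_i$. If $a\ne g$, then $J$ contains spectrum by Theorem~\ref{t:main}(c). If (A2) holds and $0\in\supp\mu$, then $E_*>0$, and the almost sure spectrum is $[\La_0,\infty)$ by Theorem~\ref{t:det} and the usual Weyl sequences.

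\begin{remark}[The error term]
Theorem~\ref{t:main}(a) is false with $o(\ka)$ in place of $\ka$, even for $N=\e^{-4}$. Let $n\ge2$ and $\supp\mu\subset[\frac12,1]$. Subtracting a large constant $K$ from $\pL_3$ leaves $E_*$ unchanged and lowers $X_N^\Dir$ by at least $K\e/8$. By (b), the new model has $X_N^\Dir\le E_*-\e$ with probability tending to one. For $n=1$ the bound in (a) is void when $\tau=o(\ka)$, and what fails is the absence of spectrum itself: part (c), applied to disjoint sub-boxes, shows that $X_N^\Dir\le E_*-K\e^{2/3}$ with probability tending to one, for every $K$.
\end{remark}

\begin{remark}[What is not proved]
We do not identify the constants in the exponents, and Theorem~\ref{t:neu}(a) is proved for fixed $\tau$ only. We do not prove Theorem~\ref{t:loc} for singular $\mu$ or non-analytic $\pL$. Its two extra hypotheses are used nowhere else.
\end{remark}

Section~\ref{s:ex} evaluates the thresholds in examples. Section~\ref{s:det} proves Theorem~\ref{t:det}, and Section~\ref{s:ct} proves Theorem~\ref{t:green}. The probabilistic bounds occupy Section~\ref{s:prob}, and localization is treated in Section~\ref{s:loc}.

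\section{Examples covered by the general model}\label{s:ex}

In all examples of \cite[Section 3]{BGV} (potentials, magnetic fields, metrics, integral operators, boundary deformations) $\pL(t)$ is a polynomial, hence analytic.

\subsection{Operators in the whole space}
Take $d=1$, $V_0=0$, Neumann conditions on $\partial\Pi$, and let $\pL$ act on $x'$ only. Then $\La_0=0$ and $\psi_0=1$, and at low energies $\Op^\e$ reduces to an operator in $\RR^n$. Computing $g$ and $g_\per$ by Fourier transform turns \eqref{thr} into \eqref{whole}.

\subsection{Potential}
On the line let $\pL(t)=tW'+t^2V_2$, where $W$ is real and Lipschitz with $W(0)=W(1)=0$. Then $g=g_\square=\int W^2$, $b=-\int W$ and $g_\per=g-b^2$. Hence
\[
c_0=\int_0^1(V_2-W^2)\,dx,\qquad E_\Neu=c_0\EE(\om_0^2),\qquad E_*=E_\Neu+m^2\Big(\int_0^1W\,dx\Big)^2 .
\]
So Neumann bracketing cannot reach the true threshold in general.

\subsection{Magnetic field}
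In $\RR^2$ consider $(i\nabla+\e\sum_k\om_kA(\cdot-k))^2$, where $A\in C^1$ is real and supported in the unit square. Let $\mathsf B=\operatorname{curl}A$. Here $a=\int|A|^2$, $f=i\operatorname{div}A$ and $b=i\int A$. The thresholds take the gauge invariant form
\[
E_*=E_\Neu=\frac{\sigma^2}{4\pi^2}\int_{\RR^2}\frac{|\hat{\mathsf B}(\theta)|^2}{|\theta|^2}\,d\theta+m^2\sum_{\theta\in2\pi\ZZ^2\setminus0}\frac{|\hat{\mathsf B}(\theta)|^2}{|\theta|^2}.
\]

\section{Deterministic lower bound}\label{s:det}

\subsection{Quadratic forms}
Let $T$ be the operator of the form $\h_\square+\|\cdot\|^2$ on $\Q(\square)$. Its domain lies in $H^2(\square)$, by separation of variables and convexity of $\square'$. So $\pL_iT^{-1}$ is bounded, and by symmetry so is $T^{-1}\pL_i$. By interpolation $T^{-1/2}\pL_iT^{-1/2}$ is bounded. Thus each $\pL_i$ defines a bounded Hermitian form on $\Q(\square)$. By symmetry and density, this form equals $(\pL_iu,v)$ whenever $u\in H^2(\square)$ satisfies the condition on $\partial\Pi$. Let $\mathfrak l(t)$ be the resulting form of $\pL(t)$.

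A \emph{block} $\D\subset\G$ is a product of integer intervals in the basis $e_i$, and $\Pi_\D$ is the corresponding piece of the layer. For $u\in\Q(\Pi_\D)$ put
\[
u_k=u(\cdot+k)|_\square,\qquad z_k=(u_k,\psi_0)_{L_2(\square)},\qquad F_k=F(u_k),\qquad \h[u]=\sum_k\h_\square[u_k].
\]
The form of $\Op^\e-\La_0$ on $\Pi_\D$ is $\q[u]=\h[u]+\sum_k\mathfrak l(\e\om_k)[u_k]$. The lateral boundary condition only affects its domain. We write $\langle\cdot,\cdot\rangle$ for the product in $\ell^2(\D)$, and $\om$ also denotes multiplication by $\om_k$. The spectral gap of the cell and (A1) give
\begin{equation}\label{gap}
\|u_k-z_k\psi_0\|_{H^1(\square)}^2\le C\h_\square[u_k],\qquad|F_k|^2\le g_\square\h_\square[u_k].
\end{equation}
Insert $u_k=z_k\psi_0+v$ into $\mathfrak l(t)$. By (A1) we obtain $2t\RE(F_k\bar z_k)+at^2|z_k|^2$, with an error at most $C(|t|\|v\|_{H^1}^2+t^2|z_k|\|v\|_{H^1}+|t|^3|z_k|^2)$. Therefore
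\begin{equation}\label{exp}
\q[u]=\h[u]+2\e\RE\langle F,\om z\rangle+a\e^2\|\om z\|^2+O(\e)\big(\h[u]+\e^2\|\om z\|^2\big),
\end{equation}
uniformly in $\D$ and $\om$. In particular,
\begin{equation}\label{apr}
\tfrac12\h[u]-C\e^2\|z\|^2\le\q[u]\le2\h[u]+C\e^2\|z\|^2,\qquad\|u\|_{H^1}^2\le C(\q[u]+\|u\|^2).
\end{equation}
We note two consequences. Testing with $\psi_0$ shows that $|X^\Neu|,|X^\per|\le C$ and that the corresponding normalized ground states obey $\h[u]\le C\e^2$. Also, $\q[u]\ge c\|u\|^2$ if $z=0$, so there are at most $|\D|$ eigenvalues below $\La_0+c$.

Finally, let $z_\D$ be the mean of the $z_k$. If all sides of $\D$ are at most $N$, the Poincar\'e inequality gives
\begin{equation}\label{poi}
\|z-z_\D\|\le\|u-z_\D\psi_0\|\le CN\h[u]^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{t:det}}
We treat any block $\D$ with sides at most $N$. Let $\e\le\eta\le\eta_0$, where $\eta_0$ is a small constant. By \eqref{gap},
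\[
2\e|\langle F,\om z\rangle|\le(1-C\eta)\h[u]+(1-C\eta)^{-1}g_\square\e^2\|\om z\|^2 .
\]
So \eqref{exp} yields $\q[u]\ge\eta\h[u]+(c_0-C\eta)\e^2\|\om z\|^2$. Let $s^2=|\D|^{-1}\sum\om_k^2\le1$. By \eqref{poi},
\[
s\|u\|\le\|\om z_\D\|+\|u-z_\D\psi_0\|\le\|\om z\|+CN\h[u]^{1/2}.
\]
The Cauchy--Schwarz inequality now gives
\[
c_0\e^2s^2\|u\|^2\le\big(1+C\eta+C\e^2N^2/\eta\big)\q[u],
\]
and we choose $\eta=\min\{\e N,\eta_0\}$.

For the converse, let $\om_k=0$ on a sub-cube of side $\lfloor N/2\rfloor$ and $\om_k=1$ elsewhere. The Dirichlet ground state of the sub-cube shows that $X_N^\Neu\le C(\e N)^{-2}$, and we know that $X_N^\Neu\le C$. \qed

\section{Combes--Thomas estimates}\label{s:ct}

Call a form $\fa$ \emph{cellular} if it is a sum over the cells of uniformly bounded Hermitian forms on $\Q(\square_k)$, plus an arbitrary real multiple of the $L_2$ product. All multipliers below are real Lipschitz functions of $x'$.

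\begin{lemma}\label{l:ct}
Let $\fa$ be cellular.

(i) Suppose that $\sum_j\chi_j^2=1$, $|\nabla\chi_j|\le\kappa\le1$, and each cell meets at most $C$ of the supports. Then $\big|\sum_j\fa[\chi_ju]-\fa[u]\big|\le C\kappa^2\|u\|_{H^1}^2$.

(ii) Let $0<\delta\le1$ and let $B_1,B_2$ be unions of cells. Suppose that $u$ lies in the form domain, and that $\fa[v]\ge\delta\|v\|_{H^1}^2$ and $|\fa(u,v)|\le\|v\|_{H^1(B_2)}$ for all $v$ in the form domain. Then
\[
\|u\|_{H^1(B_1)}\le C\delta^{-1}\exp\big(-c\sqrt\delta\dist(B_1,B_2)\big).
\]
For periodic conditions the distance is that of the torus.
\end{lemma}

\begin{proof}
The $L_2$ product contributes to none of the error terms, and we argue cell by cell.

(i) Write $\chi_j=\chi_j(x_0)+r_j$ with $x_0$ in the cell. Then $\|r_j\|_{W^{1,\infty}}\le C\kappa$ and $2\sum\chi_j(x_0)r_j=-\sum r_j^2$. The difference to be estimated is therefore $\sum_j\big(\fa[r_ju]-\RE\fa(u,r_j^2u)\big)$.

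(ii) Let $|\nabla\varphi|\le\kappa\le1$. On each cell we may subtract a constant from $\varphi$ without changing $\fa(e^{-\varphi}w,e^\varphi w)$. After that, $e^{\pm\varphi}=1\pm\varphi+O(\kappa^2)$ in $W^{1,\infty}$. The first order term $\fa(w,\varphi w)-\fa(\varphi w,w)$ is imaginary, so
\[
\RE\fa(e^{-\varphi}w,e^\varphi w)\ge(\delta-C\kappa^2)\|w\|_{H^1}^2 .
\]
Take $\kappa=c\sqrt\delta$, $\varphi=\kappa\min\{\dist(\cdot,B_2),\dist(B_1,B_2)\}$ and $w=e^\varphi u$. Then $\frac\delta2\|w\|_{H^1}^2\le|\fa(u,e^\varphi w)|\le\|w\|_{H^1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:green}]
Outside the exceptional event, $\fa=\q-(\la-\La_0)\|\cdot\|^2$ is bounded below by $\e^2\tau\|\cdot\|^2$. By \eqref{apr} it is bounded below by $c\e^2\tau\|\cdot\|_{H^1}^2$. Apply Lemma~\ref{l:ct}(ii).
\end{proof}

Part (i) lets us change the scale and the boundary condition.

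\begin{lemma}\label{l:ims}
Let $L\ge1/\e$ be even, $|E|\le|E_*|+1$, and $P=\PP\big(X_L^\Dir\le E+C(\e L)^{-2}\big)$. Then
\[
\PP(X_N^\Dir\le E)\le C(1+N/L)^nP,\qquad\PP(X_L^\per\le E)\le2^nP,\qquad\cN(\La_0+\e^2E)\le CP .
\]
\end{lemma}

\begin{proof}
Let $\chi_0(\sum a_ie_i)=\prod\sin(\pi a_i/L)$ on $\Pi_L$ and $\chi_0=0$ elsewhere. Its translates $\chi_j$ by $\frac L2\G$ satisfy $\sum\chi_j^2=1$. Call $j$ bad if the Dirichlet box supporting $\chi_j$ belongs to the event defining $P$. If $u\ne0$ and $\q[u]\le\e^2E\|u\|^2$, then Lemma~\ref{l:ct}(i) and \eqref{apr} give an index $j$ with
\[
\chi_ju\ne0,\qquad\q[\chi_ju]\le(\e^2E+CL^{-2})\|\chi_ju\|^2 .
\]
This $j$ is bad. There are at most $C(1+N/L)^n$ relevant indices for $\Pi_N$, and $2^n$ for the torus. This proves the first two bounds.

Moreover, the $L^n$ coefficients $z_k$ of this $\chi_ju$ do not all vanish. So the number of eigenvalues up to $\La_0+\e^2E$ is at most $L^n$ times the number of bad indices. This proves the third bound.
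\end{proof}

\section{Probabilistic estimates}\label{s:prob}

\subsection{Reduction to a lattice operator}
Let $L\ge1/\e$. Let $\Theta$ be the closed Brillouin zone, that is, the Voronoi cell of the dual lattice $\G^*$. Let $\Theta_L\subset\Theta$ be a set of representatives of $L^{-1}\G^*/\G^*$. We identify a function $R(\theta)$ with the Fourier multiplier it defines on $\ell^2(\G/L\G)$. Its mean over $\Theta_L$ is denoted by $[R]$, and equals every diagonal entry of the multiplier.

The function $\phi_\theta=e^{i\theta\cdot x'}\psi_0$ is an eigenfunction of $\h_\square$ with $\theta$-quasiperiodic conditions, with eigenvalue $|\theta|^2$. Let $\mathcal W_\theta$ be the space of $\theta$-quasiperiodic functions in $\Q(\square)$ orthogonal to it. All other eigenvalues are bounded away from zero for $\theta\in\Theta$, so $\h_\square[w]\ge c\|w\|_{H^1}^2$ on $\mathcal W_\theta$. Put
\[
B(\theta)=F(\phi_\theta)=i\,b\cdot\theta+O(|\theta|^2),\qquad r(\theta)=\sup_{w\in\mathcal W_\theta}\big(2\RE F(w)-\h_\square[w]\big).
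\]
The function $B$ is smooth. Since $\mathcal W_\theta=e^{i\theta\cdot x'}\mathcal W_0$, uniform coercivity shows that $r$ is Lipschitz on $\Theta$. Clearly $r(0)=g_\per$. Maximizing in each fibre of the Floquet decomposition of $\Q(\Pi)$ gives
\begin{equation}\label{gint}
g=\frac1{|\Theta|}\int_\Theta\Big(r(\theta)+\frac{|B(\theta)|^2}{|\theta|^2}\Big)d\theta .
\end{equation}
We centre both the random variables and the quasimomentum:
\[
\xi_k=\om_k-m,\quad\theta_0=\e m\IM b,\quad p=|\theta-\theta_0|,\quad\tilde B=B-B(\theta_0),\quad\beta=|\tilde B|^2/p^2,
\]
with $\beta(\theta_0)=0$. Note that $\beta\le C$. For $t\ge1/L$, at most $C(tL)^n$ points of $\Theta_L$ have $p\le t$. As $\nu<n$, it follows that
\begin{equation}\label{rho}
\rho:=\tfrac12\min\{1,\e/p\}^\nu\quad\text{satisfies}\quad[\rho]\le C\ka .
\end{equation}
Define a centred random matrix, of norm at most $C$, and a quadratic form:
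\begin{align*}
W_0&=\om(a-r)\om-\EE\big(\om(a-r)\om\big)+2\e^{-1}\RE B(\theta_0)\,\xi,\\
\fn[\z]&=\|p\z\|^2+2\e\RE\langle\tilde B\z,\xi\z\rangle+\e^2\sigma^2[\beta]\,\|\z\|^2+\e^2\langle W_0\z,\z\rangle .
\end{align*}

\begin{lemma}\label{l:red}
Uniformly in $\om$ and $L\ge1/\e$,
\[
X_L^\per=E_*+\e^{-2}\min_{\|\z\|=1}\fn[\z]+O(\ka).
\]
\end{lemma}

\begin{proof}
For periodic $u$ on $\Pi_L$ write
\[
L^{-n/2}\sum_ke^{-ik\cdot\theta}u_k=\hat\z(\theta)\phi_\theta+w_\theta,\qquad w_\theta\in\mathcal W_\theta,\quad\theta\in\Theta_L .
\]
Let $\z$ be the sequence with unitary Fourier transform $\hat\z$. The data $\z$ and $w_\theta$ can be prescribed freely, and
\[
\h[u]=\big\||\theta|\z\big\|^2+\sum_\theta\h_\square[w_\theta],\qquad\hat F(\theta)=B(\theta)\hat\z(\theta)+F(w_\theta).
\]
Since $(\phi_\theta,\psi_0)=1+O(|\theta|)$, both $\|z-\z\|^2$ and $\|u\|^2-\|\z\|^2$ are $O(\h[u])$. If $\|u\|\le2$ and $\h[u]\le C\e^2$, then \eqref{exp} becomes
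\[
\q[u]=\h[u]+2\e\RE\langle F,\om\z\rangle+a\e^2\|\om\z\|^2+O(\e^3).
\]
For fixed $\z$, the minimum of the main part over the $w_\theta$ equals
\[
\fm[\z]=\big\||\theta|\z\big\|^2+2\e\RE\langle B\z,\om\z\rangle+\e^2\langle(a-r)\om\z,\om\z\rangle .
\]
It is attained with $\sum\h_\square[w_\theta]\le C\e^2\|\z\|^2$. Comparison with a constant sequence shows that normalized minimizers of $\fm$ and of $\fn$ satisfy $\||\theta|\z\|\le C\e$. We apply the above once to the ground state of $\q$ and once to the minimizer of $\fm$, and find that $\e^2X_L^\per=\min\fm+O(\e^3)$.

Next,
\begin{align*}
|\theta|^2+2\e m\RE B&=p^2-\e^2m^2|\IM b|^2+O(\e|\theta|^2),\\
\EE\big(\om(a-r)\om\big)&=a\EE(\om_0^2)-\sigma^2[r]-m^2r,\qquad r=g_\per+O(|\theta|).
\end{align*}
Hence, for unit vectors with $\||\theta|\z\|\le C\e$,
\[
\fm[\z]-\fn[\z]=\e^2E_*+\e^2\sigma^2\big(g-[r+\beta]\big)+O(\e^3).
\]
It remains to compare $[r+\beta]$ with \eqref{gint}. If $|\theta'-\theta|\le C/L$, then $(r+\beta)(\theta)$ differs from the integrand at $\theta'$ by at most $C\min\{1,\e/p(\theta)\}\le C\rho(\theta)$. The grid cells meeting $\partial\Theta$ form a fraction $O(1/L)$ of all cells. So $[r+\beta]=g+O(\ka)$ by \eqref{rho}.
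\end{proof}

\subsection{Mean and fluctuations}

\begin{lemma}\label{l:mean}
For $L\ge1/\e$ we have $\EE X_L^\per\le E_*+C\ka+C(\e L)^{-2}$.
\end{lemma}

\begin{proof}
Let $x$ be a normalized plane wave on $\G/L\G$ whose frequency has $p\le C'/L\le C'\e$. Put
\[
D=\overline{\tilde B}\,p^{-2}\mathbf 1_{p>C'\e},\qquad\beta'=\tilde BD=\beta\mathbf 1_{p>C'\e},\qquad y=-\e D\xi x .
\]
The Fourier supports of $x$ and $y$ are disjoint. For multipliers $R,R'$, independence gives
\[
\EE(\xi R\xi)=\sigma^2[R],\qquad\EE(\xi R\xi R'\xi)=\EE(\xi_0^3)[R][R'] .
\]
By \eqref{rho}, the quantities $\e[|D|]$, $[\beta-\beta']$ and $\EE\|y\|^2=\e^2\sigma^2[|D|^2]$ are $O(\ka)$. We list the contributions to $\EE\,\fn[x+y]$.
\begin{itemize}
\item The kinetic term gives $\e^2\sigma^2[\beta']+O(L^{-2})$.
\item We have $2\e\EE\langle\tilde By,\xi x\rangle=-2\e^2\sigma^2[\beta']$ and $\EE\langle\tilde Bx,\xi x\rangle=0$.
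\item Both $\e\EE\langle\tilde Bx,\xi y\rangle$ and $\e\EE\langle\tilde By,\xi y\rangle$ are $O(\e^3[|D|])=O(\e^2\ka)$.
\item The third term of $\fn$ gives $\e^2\sigma^2[\beta]+O(\e^2\ka)$.
\item We have $\EE W_0=0$, $\|\EE(W_0y)\|\le C\e[|D|]$ and $|\langle W_0y,y\rangle|\le C\|y\|^2$. So the last term gives $O(\e^2\ka)$.
\end{itemize}
Thus $\EE\,\fn[x+y]\le CL^{-2}+C\e^2\ka$. Since $\min\fn\ge-C\e^2$ and $\|x+y\|^2=1+\|y\|^2$, we have $\min\fn\le\fn[x+y]+C\e^2\|y\|^2$. Now use Lemma~\ref{l:red}.
\end{proof}

The next lemma uses decoupling as in \cite{RV}. Because the variables are bounded, the tail is Gaussian for all $t$.

\begin{lemma}\label{l:conc}
Let $R$ be a deterministic matrix with $\|R\|\le1$, let $x,y$ be unit vectors, and let $\varsigma=\|x\|_\infty+\min\{\|Rx\|_\infty,\|y\|_\infty\}$. Then
\[
\PP\big(|\langle R\om x,\om y\rangle-\EE\langle R\om x,\om y\rangle|>t\varsigma\big)\le Ce^{-ct^2},\qquad t>0.
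\]
The same is true with $\xi$ in place of $\om$.
\end{lemma}

\begin{proof}
The centred variable equals
\[
m\langle\xi x,R^*y\rangle+m\langle Rx,\xi y\rangle+\sum_kR_{kk}(\xi_k^2-\sigma^2)x_k\bar y_k+Y,\qquad Y=\sum_{k\ne l}R_{lk}\xi_k\xi_lx_k\bar y_l .
\]
For $\xi$ the first two terms are absent. Hoeffding's inequality applies to the first three terms. The variable $Y$ is the average, over all subsets $S$ of the index set, of $Y_S=4\langle\mathbf 1_S\xi x,R^*\mathbf 1_{S^c}\xi y\rangle$. Given $\xi$ on $S^c$, this is a linear combination of the $\xi_k$, $k\in S$, whose coefficients have $\ell^2$ norm at most $8\|x\|_\infty$. Hoeffding's lemma and Jensen's inequality give $\EE e^{s\RE Y}\le\exp(Cs^2\|x\|_\infty^2)$ for all real $s$. The same holds for $\IM Y$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a)}
Choose an even $L$ with
\begin{equation}\label{L}
M\le\e\sqrt\tau L\le2M .
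\end{equation}
The constant $M\ge1$ is fixed so that the terms $C(\e L)^{-2}$ in Lemmas \ref{l:ims} and \ref{l:mean} are at most $\tau/8$. By Lemma~\ref{l:ims} and $X_L^\Dir\ge X_L^\per$, it suffices to prove
\begin{equation}\label{torus}
\PP\big(X_L^\per\le E_*-\tau/2\big)\le Ce^{-T},\qquad T=\gamma\e^{-n}\tau^\alpha,
\end{equation}
for a small constant $\gamma\in(0,1)$.

\emph{Step 1: removing the term of order $\e$.} We reserve the fraction $\rho$ of the kinetic energy and complete the square with the rest, frequency by frequency:
\[
\langle(1-\rho)p^2\z,\z\rangle+2\e\RE\langle\tilde B\z,\xi\z\rangle\ge-\e^2\langle\beta_1\xi\z,\xi\z\rangle,\qquad\beta_1=\frac\beta{1-\rho}.
\]
By \eqref{rho}, $[\beta_1]\le[\beta]+C\ka$. With $f(s)=\min\{s^2,s^{2-\nu}\}$ we obtain
\begin{equation}\label{low}
\e^{-2}\fn\ge\tfrac12f(p/\e)+W-C\ka,\qquad W=W_0-\xi\beta_1\xi+\EE(\xi\beta_1\xi).
\end{equation}
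The matrix $W$ is Hermitian and centred, and $\|W\|\le C$.

\emph{Step 2: dyadic shells.} Put $s_j=2^j\sqrt\tau$ and $f_j=f(s_j)$, so that $f_0=\tau$ and $2f_j\le f_{j+1}\le4f_j$. Let $P_0$ be the projection onto the frequencies with $p\le\e s_0$, and $P_j$ the projection onto $\e s_{j-1}<p\le\e s_j$. Only indices with $s_j\le C/\e$ occur. We have
\[
\tfrac12f(p/\e)+\tfrac\tau8\ge\tfrac18\sum_jf_jP_j .
\]
Suppose that the symmetric matrix $\mathsf A$ with entries $\|P_jWP_i\|/\sqrt{f_if_j}$ has norm at most $1/8$. Then \eqref{low} and Lemma~\ref{l:red} give $X_L^\per\ge E_*-\tau/8-C\ka$, which exceeds $E_*-\tau/2$ if $C_1$ is large. It remains to bound $\|\mathsf A\|$.

\emph{Step 3: the entries.} By \eqref{L}, the rank of $P_j$ is at most $C2^{jn}$. A unit vector $x$ in the range of $P_i$ satisfies $\|x\|_\infty^2\le L^{-n}\operatorname{rank}P_i\le C(\e s_i)^n$, and multipliers preserve this range. Lemma~\ref{l:conc}, and Hoeffding's inequality for the last term of $W_0$, show that for every unit vector $y$
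\[
\PP\big(|\langle Wx,y\rangle|>t(\e s_i)^{n/2}\big)\le Ce^{-ct^2}.
\]
For $i\le j$, let $x$ and $y$ run through $\frac14$-nets of the unit spheres in the ranges of $P_i$ and $P_j$. There are at most $\exp(C2^{jn})$ pairs, and $\|P_jWP_i\|\le2\max|\langle Wx,y\rangle|$. Take $t^2=C(2^{jn}+T)$ and sum over $i\le j$. Outside an event of probability $Ce^{-T}$ we get, for all $i\le j$,
\begin{equation}\label{blocks}
\|P_jWP_i\|^2\le C\min\{1,\gamma\tau^\alpha s_i^n\}+C\min\{1,y_{ij}^n\},\qquad y_{ij}=\frac{\e s_is_j}{\sqrt\tau}.
\end{equation}

\emph{Step 4: summation.} If $s_i\le1$, then $\tau^\alpha s_i^n\le s_i^{n+2\alpha}\le s_i^4=f_i^2$. If $s_i>1$, then $\min\{1,\gamma s_i^n\}\le\gamma^{1/n}s_i\le\gamma^{1/n}f_i^2$. So the first term in \eqref{blocks} contributes at most $C\gamma^{1/(2n)}2^{-|i-j|/2}$ to the entries of $\mathsf A$. It contributes at most $C\gamma^{1/(2n)}$ to the norm.

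The contribution of the second term has squared Hilbert--Schmidt norm at most $C\Sigma$, where
\[
\Sigma=\sum_{i\le j}\frac{\min\{1,y_{ij}^n\}}{f_if_j}.
\]
For $n=1$ we have $s_i/f_i=\max\{s_i^{-1},s_i^{-1/3}\}$, and so
\[
\Sigma\le\frac\e{\sqrt\tau}\Big(\sum_i\frac{s_i}{f_i}\Big)^2\le C\e\tau^{-3/2}.
\]
Let $n\ge2$. In the terms with $s_j\le1$ we bound the minimum by $y_{ij}^{3/2}$, and their sum is at most $C\e^{3/2}\tau^{-5/4}$. In the other terms $f_j=s_j$, and $\sum_j\min\{1,y_{ij}^2\}/s_j\le C\e s_i/\sqrt\tau$. Their sum is therefore at most
\[
\frac{C\e}{\sqrt\tau}\sum_i\frac{s_i}{f_i}\le\frac{C\e}{\sqrt\tau}\big(\tau^{-1/2}+|\log\e|\big).
\]
In every dimension, $\Sigma\le C(\ka/\tau)^{1/2}\le CC_1^{-1/2}$. Hence $\|\mathsf A\|\le1/8$ if $\gamma$ is small and $C_1$ is large. This proves \eqref{torus}. \qed

\subsection{Proof of Theorem \ref{t:main}(b), (c)}
Let $L$ be as in \eqref{L}, and $N\ge L$. For large $C_1$, Lemma~\ref{l:mean} gives $\EE X_L^\per\le E_*+\tau/4$. Since $X_L^\per-E_*\ge-C$, it follows that $\PP(X_L^\per\le E_*+\tau/2)\ge c\tau$. By Lemma~\ref{l:ims},
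\begin{equation}\label{above}
\PP\big(X_L^\Dir\le E_*+\tau\big)\ge c\tau,
\end{equation}
uniformly in $\mu$. The box $\Pi_N$ contains $\lfloor N/L\rfloor^n$ disjoint translates of $\Pi_L$. Independence and Dirichlet monotonicity give (b).

For (c) we tilt the law. As a function of $\mu$,
\[
E_*(\mu)=(a-g)\int t^2d\mu+a'\Big(\int t\,d\mu\Big)^2,\qquad a'=g-g_\per-|\IM b|^2 .
\]
Let $\phi(t)$ be $(a-g)t^2+2a'mt$ minus its $\mu$-mean. The hypotheses imply $v:=\int\phi^2d\mu>0$. For small $s>0$, $\mu_s=(1-s\phi)\mu$ is a probability measure, and $E_*(\mu_s)=E_*(\mu)-sv+O(s^2)$. For $s=3\tau/v$ and $\tau\le c_\mu$ this is at most $E_*(\mu)-2\tau$. Apply \eqref{above} to $\mu_s$ and use the Cauchy--Schwarz inequality:
\[
c\tau\le\PP\big(X_L^\Dir\le E_*(\mu)-\tau\big)^{1/2}(1+s^2v)^{L^n/2}.
\]
As $s^2L^n\le C_\mu\e^{-n}\tau^{2-n/2}$, this proves (c) for $n\le4$. For $n>4$ use the same bound with $\tau=c_\mu$, and monotonicity in $\tau$. \qed

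\subsection{Neumann boxes}
For a block $\D$ let
\[
G_\D(\om)=\sup_{u\in\Q(\Pi_\D)}\big(2\RE\langle F,\om\rangle-\h[u]\big).
\]
This is a quadratic form in $\om$, with $0\le G_\D(\om)\le g_\square\|\om\|^2$. A maximizer $u$ satisfies $\h[u]=G_\D(\om)$.

\begin{lemma}\label{l:hom}
As the shortest side $K$ of $\D$ tends to infinity,
\[
\limsup|\D|^{-1}\EE G_\D(\om)\le\sigma^2g+m^2(g_\per+|b|^2),
\]
uniformly in $\mu$.
\end{lemma}

\begin{proof}
We have $\EE G_\D(\om)=\sigma^2\sum_kG_\D(\delta_k)+m^2G_\D(\mathbf 1)$.

Let $g_R$ be the value of $G(\delta_0)$ for the cube $\{|k|\le R\}$. It is non-increasing in $R$, and $G_\D(\delta_k)\le g_R$ for all but a fraction $O(R/K)$ of the sites. The maximizers for $g_R$, normalized by $z_0=0$, are locally bounded in $H^1$. A weak limit point $u$ has $\h_\Pi[u]<\infty$ and $\lim g_R\le2\RE F(u)-\h_\Pi[u]$. Write $u=\varphi(x')\psi_0+w$ with $w(x',\cdot)\perp\psi_0$. Then $w\in\Q(\Pi)$ and $\nabla\varphi\in L_2(\RR^n)$. Every square integrable gradient is an $L_2$ limit of gradients of test functions. By \eqref{gap} we conclude that $\lim g_R\le g$.

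Now let $u$ be a maximizer for $G_\D(\mathbf 1)$, and let $v=|\D|^{-1}\sum_k(u_k-z_k\psi_0)$. By convexity, $\|v\|_{H^1(\square)}\le C$ and
\[
|\D|^{-1}G_\D(\mathbf 1)\le2\RE F(v)-\h_\square[v].
\]
Consider the difference of the traces of $v$ on two opposite lateral faces, modulo multiples of $\psi_0$. The sum defining it telescopes to at most $2|\D|/K$ terms, of norm at most $C|\D|^{-1}\h_\square[u_k]^{1/2}$. So it is $O(K^{-1/2})$. Every weak limit point of $v$ therefore has the form $(q\cdot x')\psi_0+w$ with periodic $w$. By \eqref{affine}, $\limsup|\D|^{-1}G_\D(\mathbf 1)\le|b|^2+g_\per$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neu}]
For $K\le N$, partition $\G_N$ into blocks $\D$ with sides in $[K,2K)$. Then $X_N^\Neu\ge\min_\D X_\D^\Neu$, where $X_\D^\Neu$ is the rescaled ground state energy of $\Pi_\D$.

For (b) take $K=\lceil c_\mu(\e^2E)^{-1/2}\rceil$. If $c_\mu$ and $E$ are small, the block version of Theorem~\ref{t:det} shows that $X_\D^\Neu\le E$ forces $|\D|^{-1}\sum_\D\om_k^2\le\frac12\EE(\om_0^2)$. Hoeffding's inequality completes the proof of (b).

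For the first bound in (a) take $K=\lceil c\tau/\e\rceil$. The normalized ground state on a block has $\h[u]\le C\e^2$. By \eqref{poi}, $\|z-z_\D\|\le C\e K$ and $|\D||z_\D|^2=1-O(\e^2K^2)$. Replacing $z$ by $z_\D$ in \eqref{exp} gives
\[
X_\D^\Neu\ge|\D|^{-1}\big(a\|\om\|^2-G_\D(\om)\big)-C\e K .
\]
For small $c$ and $\e\le c_\tau$ we have $C\e K\le\tau/4$. The first term has mean at least $E_\Neu-\tau/4$, by Lemma~\ref{l:hom}. By Lemma~\ref{l:conc} with $x=y=|\D|^{-1/2}\mathbf 1$, it deviates from its mean by $\tau/2$ or more with probability at most $C\exp(-c\tau^2K^n)$.

For the second bound in (a) we build a trial function. Let $w_\per$ be a periodic maximizer for $g_\per$. Let $w\in\Q(\Pi)$ have bounded support and satisfy $2\RE F(w)-\h_\Pi[w]\ge g-\tau/4$. Put
\[
q=-m\bar b,\qquad v=-mw_\per-\sum_{l\in\G}\xi_lw(\cdot-l),\qquad u=e^{\e q\cdot x'}(\psi_0+\e v).
\]
Then $u_k=e^{\e q\cdot k}(\psi_0+\e y_k+O_\tau(\e^2))$ in $H^1(\square)$, where $y_k=(q\cdot x')\psi_0+v_k$. By \eqref{exp},
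\[
X_N^\Neu\le\sum_{k\in\G_N}\pi_kY_k+C_\tau\e,\qquad Y_k=\h_\square[y_k]+2\om_k\RE F(y_k)+a\om_k^2 .
\]
Here the probability weights $\pi_k$ are proportional to $|e^{\e q\cdot k}|^2$. Since $N\ge1/\e$, they satisfy $\pi_k\le C\e^n$. By \eqref{affine},
\[
\EE Y_k=a\EE(\om_0^2)-m^2(|b|^2+g_\per)+\sigma^2\big(\h_\Pi[w]-2\RE F(w)\big)\le E_\Neu+\tau/4 .
\]
The $Y_k$ are bounded and have a finite range of dependence. So the weighted sum has variance at most $C_\tau\e^n$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Proof of Corollary \ref{c:ids}}
Write $\cN=\cN(\La_0+\e^2E)$. If $E\le c_\mu$, Neumann bracketing and the eigenvalue count after \eqref{apr} give $\cN\le\PP(X_N^\Neu\le E)$. We apply Theorem~\ref{t:neu}(b) with $N=\lceil(\e^2E)^{-1/2}\rceil$. If $E>c_\mu$, we use \eqref{torus} with $\tau=\min\{1,E_*-E\}$ and the last bound in Lemma~\ref{l:ims}.

In the other direction, $\cN\ge N^{-n}\PP(X_N^\Dir\le E)$ for all $N$. If $\tau=E_*-E\le c_\mu$, we apply Theorem~\ref{t:main}(c) with the smallest admissible $N$. The prefactors are bounded below by a power of $\e$, and are absorbed because $\e^{-n}\tau^\alpha\ge|\log\e|$. Otherwise take $N=\lceil C(\e^2E)^{-1/2}\rceil$. With probability $\mu(\{0\})^{N^n}$ all $\om_k$ in the box vanish, and then $X_N^\Dir\le E$. \qed

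\section{Localization}\label{s:loc}

We prove Theorem~\ref{t:loc}. Normalize $\La_0=0$ and put $\tau=C_2\tilde\ka$, with $C_2$ large. Let $I=[-C\e^2,\e^2(E_*-2\tau)]$, where $C$ is so large that $|I|\ge\e^2$ and all spectra lie above the left endpoint. For $\la\in I$ let $\fa=\q-\la\|\cdot\|^2$.

For $S\subset\G$, let $\|u\|_S$ be the $H^1$ norm over the cells of $S$. For a cube $\D\subset\G$, let $\partial\D$ be its outer layer of sites and $\Op_\D$ the periodic operator on $\Pi_\D$. We call $u\in\Q(\Pi_\D)$ a \emph{solution with source} $f\in L_2(\Pi_\D)$ if $\fa(u,v)=(f,v)$ for all $v\in\Q(\Pi_\D)$ vanishing on the lateral boundary. Let $\chi$ be a cutoff which vanishes there and equals one on the cells outside $\partial\D$. Since $\fa$ is cellular,
\begin{equation}\label{comm}
|\fa(\chi u,v)-(\chi f,v)|\le C\|u\|_{\partial\D}\|v\|_{\partial\D},\qquad v\in\Q(\Pi_\D).
\end{equation}
With \eqref{apr} and the spectral theorem this gives
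\begin{equation}\label{gri}
\|u\|_\D\le C\big(1+\dist(\la,\spec\Op_\D)^{-1}\big)\big(\|u\|_{\partial\D}+\|f\|\big).
\end{equation}
An \emph{$\ell$-cube} is a cube $\D$ of side $3\ell$. It consists of $3^n$ \emph{tiles} $T$ of side $\ell$, and the central one is denoted by $\D^\circ$. It is \emph{$\eta$-good} at $\la$ if every solution satisfies
\begin{equation}\label{good}
\|u\|_{\D^\circ}\le\eta\max_T\|u\|_T+e^\ell\|f\| .
\end{equation}
This depends only on the variables in $\D$. Put $A=3n+12$. In the next two lemmas $\la\in I$ is fixed, $\ell\ge C_\mu$, and we assume
\begin{equation}\label{hyp}
\eta\le1/\ell,\qquad\PP(\text{a given $\ell$-cube is not $\eta$-good})\le\ell^{-nA^2-1}.
\end{equation}

\subsection{A Wegner-type estimate}

\begin{lemma}\label{l:weg}
If the side of the cube $\D$ is a multiple of $\ell$ between $3\ell$ and $3\ell^{A^2}$, then
\[
\PP\big(\dist(\la,\spec\Op_\D)\le\exp(-\ell^{3n+7})\big)\le e^{-\ell^2}.
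\]
\end{lemma}

\begin{proof}
\emph{Step 1: repairing the configuration.} Divide the torus $\D$ into tiles and consider the $\ell$-cubes centred at them. Let $\om'$ be an independent copy of $\om$. Call an $\ell$-cube \emph{dangerous} if it is bad for one of the $2^{3^n}$ configurations obtained by choosing $\om$ or $\om'$ on each of its tiles. Among any $\ell^2$ cubes, at least $5^{-n}\ell^2$ are pairwise disjoint. By \eqref{hyp} and independence,
\begin{equation}\label{few}
\PP(\text{more than $\ell^2$ cubes are dangerous})\le(C/\ell)^{5^{-n}\ell^2}\le e^{-2\ell^2}.
\end{equation}
With probability at least $1/2$, all cubes are good for $\om'$. In that case, replacing $\om$ by $\om'$ on the union of the dangerous cubes makes all cubes good. So, for $\om$ outside a set of probability $2e^{-2\ell^2}$, there is a union $S$ of at most $\ell^2$ cubes and a configuration $\om^0$, equal to $\om$ off $S$, for which all cubes are good. Squaring \eqref{good} and summing over the tiles gives
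\begin{equation}\label{base}
\|(\Op_\D(\om^0)-\la)^{-1}\|\le Ce^\ell .
\end{equation}
There are at most $\exp(C\ell^2\log\ell)$ possible sets $S$, and $|S|\le C\ell^{n+2}$. Fix $S$, fix values off $S$ for which such an $\om^0$ exists, and fix $\om^0$.

\emph{Step 2: a determinant.} Let $\cA(\om)$ be the operator of $\fa$, acting from the periodic form domain to its dual, and let $Zu=(z_k)$. By \eqref{gap}, $\h[u]+\|Zu\|^2\ge c\|u\|_{H^1}^2$. Hence $\tilde\cA=\cA+Z^*Z$ has a uniformly bounded analytic inverse for complex $|\om_k|\le14$. The matrix $\cM=1-Z\tilde\cA^{-1}Z^*$ is invertible exactly when $\cA$ is, and
\begin{equation}\label{wood}
\cM^{-1}=1+Z\cA^{-1}Z^*,\qquad\cA^{-1}=\tilde\cA^{-1}+\tilde\cA^{-1}Z^*\cM^{-1}Z\tilde\cA^{-1}.
\end{equation}
Moreover,
\[
\cM(\om)-\cM(\om^0)=Z\tilde\cA(\om)^{-1}\big(\cA(\om)-\cA(\om^0)\big)\tilde\cA(\om^0)^{-1}Z^* .
\]
The middle factor acts only in the cells of $S$. By Lemma~\ref{l:ct}(ii), the $k$-th column of this matrix has norm at most $Ce^{-c\dist(k,S)}$. By \eqref{base}, the $k$-th column of $\mathcal X=\cM(\om^0)^{-1}\cM(\om)$ has norm at most $1+Ce^{\ell-c\dist(k,S)}$. Hadamard's inequality bounds $\det\mathcal X$ and all cofactors of $\mathcal X$ by $\exp(C|S|\ell^{n+1})\le e^D$, where $D=C\ell^{2n+3}$. Also, $\det\mathcal X=1$ at $\om^0$.

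\emph{Step 3: Cartan's estimate.} If $\phi$ is analytic in $|s|\le6$, $|\phi|\le e^D$ and $\phi(0)=1$, then the set $\{s\in[0,1]:|\phi(s)|<e^{-t}\}$ has measure at most $Ce^{-ct/D}$; see \cite[Lecture 11]{Le}. Apply this on the rays $\om^0+s(\om^1-\om^0)$, with $\om^1$ on the boundary of $[-1,1]^S$. Under the uniform law on $[-1,1]^S$, the parameter $s$ has density $|S|s^{|S|-1}\le|S|$ on each ray. As $\mu$ has a bounded density,
\[
\mu^{\otimes S}\big(|\det\mathcal X|<e^{-t}\big)\le C_\mu^{|S|}e^{-ct/D}\le\exp(-c\ell^{n+3})\quad\text{for }t=\ell^{3n+6}.
\]
Summed over $S$, this is at most $e^{-2\ell^2}$. If $|\det\mathcal X|\ge e^{-t}$, then Cramer's rule and \eqref{wood} give $\|\cA^{-1}\|\le C|\D|e^{D+t+\ell}<\exp(\ell^{3n+7})$.
\end{proof}

\subsection{Induction over scales}

\begin{lemma}\label{l:step}
Let $L=\ell^A$ and $\eta'=\eta^{(1-1/\ell)L/\ell}$. An $L$-cube $\D$ is $\eta'$-good with probability at least $1-e^{-\ell}$.
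\end{lemma}

\begin{proof}
Divide $\D$ into tiles of side $\ell$. By the argument for \eqref{few} and by Lemma~\ref{l:weg}, the following holds with probability at least $1-e^{-\ell}$. At most $\ell^2$ of the $\ell$-cubes made of these tiles are bad. Every cube made of tiles, of side at least $3\ell$, has its periodic spectrum at distance more than $\exp(-\ell^{3n+7})$ from $\la$.

Let $u$ be a solution in $\D$. Fix a small tile inside $\D^\circ$ and measure distances from it in tiles. For $R\le L/\ell$, let $U(R)$ be the largest $\|u\|_T$ among the tiles at distance at most $R$. Put $w=2\ell^{3n+7}$. Call an integer $R\in[2w,L/\ell)$ regular if all tiles at distances in $[R-2w,R]$ are centres of good cubes.

Let $R$ be regular. For a tile $T$ at distance $R-w$, we iterate \eqref{good} $w$ times and get $\|u\|_T\le\eta^wU(R)+2e^\ell\|f\|$. Then \eqref{gri}, applied to the cube of radius $R-w$, gives $U(R-w)\le\eta U(R)+e^w\|f\|$. The tiles at distances in $(R-w,R]$ are centres of good cubes. Therefore
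\[
U(R)\le\eta U(R+1)+e^w\|f\| .
\]
At most $C\ell^{3n+9}$ integers in $[0,L/\ell)$ are not regular, and for those we use $U(R)\le U(R+1)$. Thus
\[
U(0)\le\eta^{L/\ell-C\ell^{3n+9}}U(L/\ell)+2e^w\|f\| .
\]
Sum over the small tiles in $\D^\circ$. Since $L/\ell^2=\ell^{3n+10}$, we obtain \eqref{good} at scale $L$ with $\eta'$.
\end{proof}

Let $L_0=\lceil\e^{-2}\rceil$ and $L_{j+1}=L_j^A$. If the Dirichlet operator on an $L_0$-cube has no spectrum up to $\e^2(E_*-\tau)$, then \eqref{comm} and Lemma~\ref{l:ct}(ii) give
\[
\|u\|_{\D^\circ}\le C\e^{-3}\big(e^{-c\e\sqrt\tau L_0}\|u\|_{\partial\D}+\|f\|\big).
\]
As $\e\sqrt\tau L_0\ge\e^{-1/2}$, the cube is then $e^{-\kappa L_0}$-good with $\kappa=c\e\sqrt\tau$. Theorem~\ref{t:main}(a) gives \eqref{hyp} for $\ell=L_0$ if $C_2$ is large. Lemma~\ref{l:step} reproduces \eqref{hyp} at every scale. Hence, for all $\la\in I$ and $j\ge1$,
\begin{equation}\label{msa}
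\PP(\text{a given $L_j$-cube is not $\eta_j$-good at }\la)\le e^{-L_{j-1}},\qquad e^{-\kappa L_j}\le\eta_j\le e^{-\kappa L_j/2}.
\end{equation}

\begin{lemma}\label{l:two}
Let $j\ge2$, $\ell=L_{j-2}$, and let $\D_1,\D_2$ be disjoint $L_j$-cubes. With probability at least $1-e^{-\ell}$, for every $\la\in I$ there is $\D\in\{\D_1,\D_2\}$ in which all solutions without source obey $\|u\|_{\D^\circ}\le e^{-\ell}\|u\|_\D$.
\end{lemma}

\begin{proof}
Put $\delta=\exp(-L_{j-1}/4)$. By \eqref{msa}, Fubini's theorem and Markov's inequality, with probability at least $1-2\delta^2$ the bad energies of each cube have measure less than $\delta^2$. Let $\la\in I$, and suppose that $\dist(\la,\spec\Op_\D)\ge2\delta$ for one of the two cubes. Choose an energy $\la'$, good for this cube, with $|\la-\la'|\le\delta^2$. If $u$ is a solution at $\la$ without source, then $v=(\la-\la')(\Op_\D-\la')^{-1}u$ satisfies $\|v\|_\D\le C\delta\|u\|_\D$. The function $u-v$ is a solution at $\la'$ without source. Hence
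\[
\|u\|_{\D^\circ}\le(2\eta_j+C\delta)\|u\|_\D\le e^{-\ell}\|u\|_\D .
\]
It remains to exclude that some $\la\in I$ is $2\delta$-close to both spectra. Condition on the variables in $\D_1$ and project the eigenvalues of $\Op_{\D_1}$ to their nearest points in $I$. This gives at most $|\D_1|+1$ points, and one of them would be $4\delta$-close to $\spec\Op_{\D_2}$. As $4\delta\le\exp(-\ell^{3n+7})$, Lemma~\ref{l:weg} bounds the probability of this by $CL_j^ne^{-\ell^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:loc}}
An eigenfunction $u$ with eigenvalue in $I$, on a Dirichlet box or on $\Pi$, satisfies $\tilde\cA u=Z^*Zu$. So Lemma~\ref{l:ct}(ii) gives
\begin{equation}\label{local}
\|u\|_{\{k\}}\le C\sum_le^{-c|k-l|}|z_l| .
\end{equation}
Let $u^i$ be orthonormal eigenfunctions of a large Dirichlet box spanning its spectral subspace for $I$. By \eqref{local} and Bessel's inequality, $\sum_i\|u^i\|_{\{k\}}^2\le C$. Thus $Q_{kl}:=\sum_i\|u^i\|_{\{k\}}\|u^i\|_{\{l\}}\le C$.

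Let $3L_j\le|k-l|<3L_{j+1}$ with $j\ge2$. Choose disjoint $L_j$-cubes whose central tiles contain $k$ and $l$. On the event of Lemma~\ref{l:two},
\[
Q_{kl}\le e^{-L_{j-2}}\sum_i\|u^i\|_{\D_1}\|u^i\|_{\D_2}\le CL_j^ne^{-L_{j-2}} .
\]
Hence $\EE Q_{kl}\le C_{\e,\mu}\exp(-|k-l|^s)$ with $s=A^{-4}$, for all sufficiently large boxes. As the boxes exhaust $\Pi$, the resolvents converge strongly, by monotone convergence of forms. Therefore $\|\chi_{\square_k}\varphi(\Op^\e)\chi_{\square_l}\|\le\liminf Q_{kl}$ for continuous $\varphi$ with $|\varphi|\le\chi_J$, where $J=(-\infty,\max I)$. By regularity of the spectral measures the same holds for Borel $\varphi$. Fatou's lemma gives \eqref{dl}, and the RAGE theorem shows that the spectrum in $J$ is almost surely pure point.

By \eqref{dl}, almost surely every eigenprojection for an energy in $J$ maps compactly supported functions to functions whose cell norms are $O(\exp(-|k|^s/2))$. Orthonormalizing, we obtain a basis of eigenfunctions with this decay. Let $u$ be one of them and $\la$ its eigenvalue. Let $\D_j$ be an $L_j$-cube whose central tile contains the origin. By \eqref{local} and \eqref{gri},
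\[
\dist(\la,\spec\Op_{\D_j})\le\exp(-L_{j-4}/4)\quad\text{for large }j .
\]
Put $\ell=L_{j-5}$. By \eqref{msa}, independence and the Borel--Cantelli lemma, almost surely the following holds for all large $j$: every $\ell$-cube in $\D_{j+3}\setminus\D_j$ is good at each point of $I$ nearest to an eigenvalue of $\Op_{\D_j}$. One such point $\la'$ has $|\la-\la'|\le\exp(-\ell^A/4)$. At this energy, $u$ is a solution with source $(\la-\la')u$. So $\|u\|_{\D^\circ}\le2\eta_{j-5}\max_T\|u\|_T$ for all these cubes. For $L_{j+1}\le|k|<L_{j+2}$ we iterate this $\lfloor|k|/(2\ell)\rfloor$ times and obtain $\|u\|_{\{k\}}\le Ce^{-\kappa|k|/5}$. \qed

\end{document}
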